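\documentclass[a4paper, 12pt]{article}

\usepackage[round]{natbib}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{\indent Theorem}
\newtheorem{cor}{\indent Corollary}
\newtheorem{prop}{\indent Proposition}
\newtheorem{lem}{\indent Lemma}
\theoremstyle{definition}
\newtheorem{defn}{\indent Definition}
\newtheorem*{condA}{\indent Condition A}
\newtheorem*{condB}{\indent Condition B}
\theoremstyle{remark}
\newtheorem*{gex}{\indent Gaussian Example}
\newtheorem*{pex}{\indent Poisson Example}
\newtheorem*{astep}{\indent A-step}
\newtheorem*{pstep}{\indent P-step}
\newtheorem*{cstep}{\indent C-step}

\newcommand{\prob}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\bel}{\mathsf{bel}}
\newcommand{\pl}{\mathsf{pl}}
\newcommand{\unif}{\mathsf{Unif}}
\newcommand{\nm}{\mathsf{N}}
\newcommand{\RR}{\mathbb{R}}
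\newcommand{\XX}{\mathbb{X}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\est}{\hat\theta}

\title{Doubly calibrated inferential models: Exact Bayes--frequentist agreement for every prior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Inferential models (IMs) were proposed as a way to meet Bayesian and frequentist goals at once. Exact agreement between posterior probability and coverage, however, is usually thought to need group structure or a prior tuned to the confidence level. We show that neither is needed. For every dominated model with non-atomic sampling distributions, and every non-atomic proper prior, there is an IM whose plausibility regions have exactly their nominal coverage at every parameter value and exactly their nominal posterior probability at every data set, simultaneously at all levels. Under a nondegeneracy condition, the optimal region at a given level is unique and solves a two-way quantile regression. In regular models on a compact rectangle, the two exact guarantees are asymptotically free: the expected volume matches that of the highest posterior density region. We also determine all the limiting shapes for which exact agreement is possible. They are precisely those satisfying the score-balance condition of Martin and Liu.
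\end{abstract}

\section{Introduction}
\label{S:intro}

The claim that a region $C(x)$ contains $\theta$ with probability $0.95$ can be checked in two ways. One can fix $\theta$ and ask how often the claim is true over repeated samples. Or one can fix the observed $x$ and ask whether the stated odds are still reasonable. \citet{ml2013} introduced \emph{inferential models} (IMs) with the aim of passing both checks, and their validity theorem takes care of the first. For the second they point to the dependence of the IM's output on the data, which is a much weaker guarantee. The classical form of the second check, due to \citet{buehler1959}, lets an opponent see $x$ and then bet at the stated odds. Exact confidence regions can fail it badly, and those that pass are, roughly, credible regions for some prior or limit of priors \citep{pierce1973, robinson1979, mn2016a}. So the question is whether one efficient IM can be exactly calibrated both given $\theta$ and given $x$.

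The known answers are restrictive. \citet{lindley1958} showed that a scalar fiducial distribution is a posterior only in transformed location models, and \citet{fraser2011} argues that, outside of linear models, posterior probability is only approximate confidence. Matching priors \citep{wp1963, dm2004} reduce the discrepancy to a higher asymptotic order. Closer to our approach, \citet{stein1985}, \citet{severini1993} and \citet{sweeting1999} keep the prior and adjust the region, but the agreement is again asymptotic. The general finite-sample results of \citet{mn2016b} and \citet{drs2023} treat one level at a time, and produce a special prior, depending on that level, whose credible regions have at least nominal coverage. In the IM literature, \citet{martin2023, martin2025} and \citet{raner2026} study probability distributions that agree with an IM on its plausibility regions. These can be posteriors in group models, but need not be in general.

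This paper shows that exact agreement is available for \emph{every} non-atomic proper prior, at every sample size, and at all levels at once. There are three main results.
\begin{itemize}
\item There is a non-randomized plausibility function that is exactly uniform both under each sampling distribution and under each posterior (Theorem~\ref{thm:exist}). No smoothness, invariance, or asymptotics is involved. The optimal regions have a simple form (Theorem~\ref{thm:form}).
\item In regular models, such plausibility functions can approach a prescribed limiting shape if and only if that shape is score-balanced (Theorem~\ref{thm:balance}). Martin and Liu introduced score balance as a local unbiasedness condition. It turns out to be the exact dividing line for Bayes--frequentist agreement: ellipsoids satisfy it, and half-lines do not.
\item The optimal regions have asymptotically the same expected volume as highest posterior density (HPD) regions, which carry no coverage guarantee (Theorem~\ref{thm:volume}).
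\end{itemize}
The existence proof adapts arguments from optimal transport with capacity constraints. The main new device, used for efficiency, is an exchange of plausibility values around random closed cycles in the product of the sample and parameter spaces. It preserves both calibrations identically, so no asymptotic expansions are needed.

Section~\ref{S:im} defines double calibration and builds the corresponding IM. Section~\ref{S:exist} contains the finite-sample theory and Section~\ref{S:opt} the efficiency theory. Section~\ref{S:discuss} discusses limitations, and one lemma is proved in the Appendix.

\section{Doubly calibrated inferential models}
\label{S:im}

\subsection{Setting}

The sample space $\XX$ and parameter space $\Theta$ are standard Borel. The sampling distributions $\prob_\theta$ have jointly measurable densities $f_\theta(x)$ with respect to a $\sigma$-finite measure, and $\Pi$ is a proper prior. Write $\mu$ for the joint law of $(X,\vartheta)$, $m$ for the marginal law of $X$, and $\Pi_x$ for the posterior. Then $\mu$ has density $r(x,\theta) = f_\theta(x) / \int f_t(x)\,\Pi(dt)$ with respect to $m \otimes \Pi$. The phrase ``every $x$'' refers to those $x$ for which the denominator is positive and finite. Functions of $(x,\theta)$ are averaged over $\mu$ unless we say otherwise.

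We assume throughout that $\Pi$ and all the $\prob_\theta$ are non-atomic. Discrete data are covered in the usual way, by appending an independent uniform variable to $X$.

\begin{defn}
A measurable $q: \XX \times \Theta \to [0,1]$ is \emph{doubly calibrated} if, for all $\alpha \in (0,1)$,
\begin{align}
\prob_\theta\{q(X,\theta) \leq \alpha\} & = \alpha \quad \text{for every $\theta$}, \label{eq:freq} \\
\Pi_x\{\theta: q(x,\theta) \leq \alpha\} & = \alpha \quad \text{for every $x$}. \label{eq:bayes}
\end{align}
\end{defn}

The nested regions $C_\alpha(x) = \{\theta: q(x,\theta) > \alpha\}$ are then exact $1-\alpha$ confidence regions and exact $1-\alpha$ credible regions.

\begin{gex}
Let $X \sim \nm(\theta,1)$ and $\Pi = \nm(0,1)$. The default IM of \citet{ml2013} has $q(x,\theta) = 2\Phi(-|x-\theta|)$. It satisfies \eqref{eq:freq}, but the posterior probability of $C_\alpha(x)$ tends to zero as $|x| \to \infty$. The HPD regions satisfy \eqref{eq:bayes}, but their coverage tends to zero as $|\theta| \to \infty$.
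\end{gex}

\subsection{Three-step construction}

A doubly calibrated $q$ defines an IM, with an association of the generalized kind in \citet{martin2018}.

\begin{astep}
Link data, parameter and auxiliary variable by $q(X,\theta) = U$, $U \sim \unif(0,1)$.
\end{astep}

\begin{pstep}
Use the predictive random set $\mathcal{S} = [U',1]$, with $U' \sim \unif(0,1)$.
\end{pstep}

\begin{cstep}
The resulting set $\{\theta: q(x,\theta) \geq U'\}$ is almost surely non-empty, by \eqref{eq:bayes}. It gives $\pl_x(A) = \sup_{\theta \in A} q(x,\theta)$ and $\bel_x(A) = 1-\pl_x(A^c)$.
\end{cstep}

\subsection{Interpretation}

\begin{prop}
\label{prop:im}
If $q$ is doubly calibrated, then the IM above has the following properties.
\begin{enumerate}
\item[\rm (a)] It is valid: $\prob_\theta\{\pl_X(A) \leq \alpha\} \leq \alpha$ whenever $\theta \in A$.
\item[\rm (b)] $\bel_x(A) \leq \Pi_x(A) \leq \pl_x(A)$ for all Borel $A$, and $\bel_x(A) = \Pi_x(A)$ for $A=C_\alpha(x)$.
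\item[\rm (c)] Suppose an opponent sees $x$ and chooses a level $\alpha(x)$ and a bounded stake $s(x)$ of either sign. The expected gain
\[ G(\theta) = \E_\theta\bigl[ s(X) \bigl\{ 1(\theta \in C_{\alpha(X)}(X)) - (1-\alpha(X)) \bigr\} \bigr] \]
cannot be non-negative everywhere and positive on a set of positive $\Pi$-measure.
\end{enumerate}
\end{prop}

\begin{proof}[\indent Proof]
Part (a) follows from \eqref{eq:freq} and $\pl_X(A) \geq q(X,\theta)$. By \eqref{eq:bayes}, $\Pi_x(A) \leq \Pi_x\{q \leq \pl_x(A)\} = \pl_x(A)$, and the supremum of $q(x,\cdot)$ outside $C_\alpha(x)$ is $\alpha$. This gives (b). Conditioning on $X$ shows that $\int G \,d\Pi = 0$, which gives (c).
\end{proof}

Neither (a) nor (c) requires anyone to believe the prior. A user with no prior information can take a default $\Pi$ and regard it only as a certificate that the reported odds cannot be beaten after the data are seen.

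\section{Existence in finite samples}
\label{S:exist}

\subsection{Intuition}

Picture $\XX \times \Theta$ as a table with weights $\mu$. We want a subset that takes the fraction $1-\alpha$ of every row and every column. Fractional solutions exist, the constant $1-\alpha$ being one, so the search for the best is a linear program. Adding mass at two opposite corners of a rectangle and removing it at the other two leaves all row and column totals unchanged. Such moves drive a fractional solution to a genuine set. This idea is used by \citet{gkrs1991} for sets with given marginals, and by \citet{km2015} for capacity-constrained transport.

\subsection{The existence theorem}

Fix $0 = \alpha_0 < \alpha_1 < \cdots < \alpha_K = 1$ and put $\Delta_j = \alpha_{j+1}-\alpha_j$. A \emph{fractional partition} is a vector $p=(p_0,\ldots,p_{K-1})$ of non-negative functions on $\XX \times \Theta$, summing to one, with
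\[ \E(p_j \mid X) = \E(p_j \mid \vartheta) = \Delta_j \quad \text{almost surely}. \]
Given costs $c_k \in L^1(\mu)$, the total cost of $p$ is
\begin{equation}
\label{eq:cost}
\sum_{k=1}^{K-1} \int c_k \sum_{j \geq k} p_j \,d\mu.
\end{equation}
A doubly calibrated $q$ gives the partition $p_j = 1(\alpha_j < q \leq \alpha_{j+1})$, whose cost is $\sum_k \int_{q > \alpha_k} c_k \,d\mu$.

The \emph{corners} of a quadruple $(x,x',\theta,\theta')$ are the four pairs in $\{x,x'\} \times \{\theta,\theta'\}$. Call $c$ \emph{nondegenerate} if its cross difference
\[ c(x,\theta) + c(x',\theta') - c(x,\theta') - c(x',\theta) \]
is non-zero for $m^2 \otimes \Pi^2$-almost every quadruple with all corners in $\{r>0\}$.

\begin{thm}
\label{thm:exist}
A doubly calibrated $q$ exists. Moreover, for any levels and costs, there is one that minimizes \eqref{eq:cost} over all fractional partitions. If every $c_k$ equals the same nondegenerate $c$, then the optimal regions $\{q > \alpha_k\}$ are unique up to $\mu$-null sets.
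\end{thm}

\begin{proof}[\indent Proof]
The fractional partitions form a non-empty, convex, weak$^*$ compact subset of $L^\infty(\mu)^K$, on which \eqref{eq:cost} is linear and continuous. By the Krein--Milman theorem, the minimum is attained at an extreme point $p$.

Suppose $p$ is not $\{0,1\}$-valued. Then there are $j<j'$, $\delta > 0$, and a set $E$ with $\mu(E)>0$ on which $p_j, p_{j'}, r \geq \delta$. Two applications of the Cauchy--Schwarz inequality give
\begin{equation}
\label{eq:rect}
(m^2 \otimes \Pi^2)\{\text{all four corners lie in $E$}\} \geq \{(m \otimes \Pi)(E)\}^4 > 0.
\end{equation}
Almost all of these quadruples have $x \neq x'$ and $\theta \neq \theta'$. Since countably many Borel sets separate points, there are $A \subseteq \XX$ and $B \subseteq \Theta$ such that the set $\mathcal{R}$ of those quadruples lying in $A \times A^c \times B \times B^c$ has positive measure. Consider the signed measure
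\[ \int_{\mathcal{R}} \bigl( \delta_{(x,\theta)} + \delta_{(x',\theta')} - \delta_{(x,\theta')} - \delta_{(x',\theta)} \bigr) \,d(m^2 \otimes \Pi^2). \]
Its marginals vanish. Its four terms live on disjoint subsets of $E$ and are each bounded by $m \otimes \Pi$. So it has a non-zero $\mu$-density $\sigma$, supported on $E$, with $|\sigma| \leq 1/\delta$. Both pairs $(p_j \pm \delta^2\sigma, \,p_{j'} \mp \delta^2\sigma)$ are feasible, which contradicts extremality.

If the common cost $c$ is nondegenerate, we can shrink $\mathcal{R}$ so that the cross difference has one sign on it. Then one of the two perturbations strictly lowers the cost. Hence every minimizer is $\{0,1\}$-valued. As the average of two minimizers is a minimizer, there is only one.

We now have an optimal partition into sets $E_0,\ldots,E_{K-1}$. Each conditional law $\mu(\cdot \mid E_j)$ has marginals $m$ and $\Pi$ and is absolutely continuous with respect to $m \otimes \Pi$, and nothing else about $\mu$ was used above. So $E_j$ can be split into two sets, each taking half of almost every row and column. These can be split in turn, and so on. Let $b_1,b_2,\ldots \in \{0,1\}$ record the successive halves, and put $q = \alpha_j + \Delta_j \sum_i 2^{-i} b_i$ on $E_j$. Then \eqref{eq:freq} holds for $\Pi$-almost every $\theta$, and \eqref{eq:bayes} for $m$-almost every $x$.

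Finally, embed $\XX$ and $\Theta$ as Borel subsets of $\RR$. For the exceptional $x$, redefine $q(x,\theta) = \Pi_x(-\infty,\theta]$. This disturbs \eqref{eq:freq} only for a $\Pi$-null set of $\theta$. For all exceptional $\theta$, then redefine $q(x,\theta) = \prob_\theta(-\infty,x]$. This does not disturb \eqref{eq:bayes}, because $\Pi_x \ll \Pi$.
\end{proof}

\subsection{Form of the optimal region}

At a single level the solution can be described further. Let $\varrho(t) = (1-\alpha) t^+ + \alpha t^-$ be the quantile regression loss.

\begin{thm}
\label{thm:form}
Suppose $f_\theta(x) > 0$ everywhere and $c \in L^1(\mu)$ is nondegenerate. Then $\int \varrho(c-s)\,d\mu$ has a minimizer among the integrable functions of the form $s(x,\theta) = a(\theta)+b(x)$. Up to a $\mu$-null set, the optimal region for the single level $\alpha$ is
\[ C_\alpha(x) = \{\theta: c(x,\theta) < a(\theta) + b(x)\}. \]
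\end{thm}

\begin{proof}[\indent Proof]
A minimizing sequence is bounded in $L^1(\mu)$. By the theorem of \citet{komlos1967}, it has a subsequence whose Ces\`aro means converge almost everywhere to an integrable $s$. Since $\mu$ and $m \otimes \Pi$ are equivalent, the cross difference of $s$ vanishes almost everywhere. By Fubini's theorem, $s(x,\theta) = s(x_0,\theta) + s(x,\theta_0) - s(x_0,\theta_0)$ almost everywhere for some $(x_0,\theta_0)$, so $s$ has the required form. Convexity and Fatou's lemma show that $s$ is a minimizer.

The set $\{c=s\}$ is null, since otherwise \eqref{eq:rect} would contradict nondegeneracy. Put $C=\{c<s\}$. Differentiating the objective along bounded functions of $\theta$ alone, and of $x$ alone, gives $\E(1_C \mid \vartheta) = \E(1_C \mid X) = 1-\alpha$.

Let $\varphi$ be any $[0,1]$-valued function with the same conditional means. If $[\cdot]_M$ denotes clipping to $[-M,M]$, then $s_M = [a]_M - [-b]_M$ satisfies $\int(\varphi-1_C) s_M \,d\mu = 0$ and $|s_M| \leq |s|$. Letting $M \to \infty$ gives $\int(\varphi-1_C)\, c \,d\mu = \int (\varphi-1_C)(c-s)\,d\mu \geq 0$. So $C$ is optimal.
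\end{proof}

Related dual potentials appear in \citet{kms2015}. For $\alpha=1/2$, the minimization is the continuous version of the two-way fit behind the median polish of \citet{tukey1977}.

\begin{cor}
\label{cor:hpd}
Suppose $f_\theta(x) > 0$, the mutual information $\int \log r\,d\mu$ is finite, and $f_\theta(X)/f_{\theta'}(X)$ has a continuous distribution for $\Pi^2$-almost every $(\theta,\theta')$. Then, for each $\alpha$, there are positive functions $w$ and $t$ such that $\{\theta: w(\theta) f_\theta(x) > t(x)\}$ has coverage $1-\alpha$ for $\Pi$-almost every $\theta$ and posterior probability $1-\alpha$ for $m$-almost every $x$.
\end{cor}

\begin{proof}[\indent Proof]
Take $c=-\log r$. Given $(\theta,\theta')$, its cross difference is the difference of two independent continuous random variables, so $c$ is nondegenerate.
\end{proof}

The region in Corollary~\ref{cor:hpd} is an HPD region, with the density taken relative to $w^{-1} d\Pi$. In this sense every prior is an exact matching prior.

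\begin{gex}[cont]
The corollary applies. So there are functions $a$ and $b$ for which $\{\theta: x\theta + a(\theta) + b(x) > 0\}$ is, up to a null set, both an exact 95\% confidence region and an exact 95\% credible region.
\end{gex}

\section{Efficiency of doubly calibrated IMs}
\label{S:opt}

\subsection{Intuition}

Theorem~\ref{thm:exist} would be of little interest if the regions were poor. The natural attempt is to start from likelihood regions and repair their errors. But changing a row disturbs the columns, and the corrections could accumulate across the parameter space. We go the other way. We start from pure noise, which is exactly calibrated, and exchange plausibility values around closed cycles that alternate between data sets and parameter values. In the Gaussian limit, the steps of such a cycle are standardized scores. A long cycle can close up when its steps have mean zero, and this is where score balance enters.

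\subsection{Preliminaries}

Let the data be indexed by a sample size $n$, with $\Theta \subseteq \RR^d$ and $\Pi$ fixed. Write $\|P-Q\| = \sup_A|P(A)-Q(A)|$ for total variation distance.

\begin{condA}
The prior has a Lebesgue density $\pi$ and is carried by the interior of $\Theta$. There are estimators $\est=\est_n(X)$ and a continuous, positive definite $I(\theta)$ on $\Theta$ such that, under $\prob_\theta$ for $\Pi$-almost every $\theta$,
\[ \sqrt{n}(\est-\theta) \Rightarrow \nm(0,I(\theta)^{-1}) \quad \text{and} \quad \bigl\|\Pi_X - \nm\bigl(\est, \{nI(\theta)\}^{-1}\bigr)\bigr\| \to 0 \text{ in probability}. \]
\end{condA}

\begin{condB}
Condition A holds, $\Theta$ is a compact rectangle, $\pi$ is continuous and positive on $\Theta$, and $\est \in \Theta$. For some $\delta>0$, we have $\|\prob_\theta - \prob_{\theta'}\| \leq 1/4$ whenever $\sqrt{n}|\theta-\theta'| \leq \delta$. Also $\sup_{n,\theta} \E_\theta(\sqrt{n}|\est-\theta|)^{2d+1} < \infty$.
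\end{condB}

The limits in Condition A are the standard conclusions of likelihood theory and the Bernstein--von Mises theorem \citep[][Chaps.~5 and 10]{vaart1998}. Condition B holds, for example, for iid sampling from a minimal exponential family, with a continuous positive prior density on a compact rectangle inside the natural parameter space. There the Hellinger distance is Lipschitz in $\theta$, and $\est$ can be taken to match the mean of the sufficient statistic as closely as possible.

Put $Z_n(x,\theta) = \sqrt{n}\, I(\theta)^{1/2}(\est-\theta)$ and let $Z \sim \nm(0,\Id)$. A \emph{shape} is an almost everywhere continuous $u: \RR^d \to [0,1]$ with $u(Z) \sim \unif(0,1)$. Its level sets support a nested predictive random set for $Z$, the standardized score of the limit experiment. Following \citet[][Sec.~4.3.2]{ml2013}, call $u$ \emph{score-balanced} if $\E\{Z \,1(u(Z) > \alpha)\} = 0$ for all $\alpha$, that is, if
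\[ \E\{Z \mid u(Z)\} = 0. \]
Every even shape is score-balanced. This includes $u_0(z) = \prob\{\chi^2_d \geq |z|^2\}$, the limit of the likelihood-based IM \citep{mw2025}.

\subsection{Score balance is necessary and sufficient}

\begin{thm}
\label{thm:balance}
Under Condition A, if $u$ is score-balanced, then there are doubly calibrated $q_n$ with
\begin{equation}
\label{eq:limit}
\E| q_n - u(Z_n) | \to 0.
\end{equation}
Under Condition B, such $q_n$ exist only if $u$ is score-balanced.
\end{thm}

The proof uses two lemmas. The first is the exchange step, which involves no asymptotics. Let $\lambda_0 = \mu \otimes \unif(0,1)$, viewed as a law on triples $(x,\theta,v) \in \XX \times \RR^d \times [0,1]$. For a random weight $W \in [0,1]$, the \emph{weighted law} of a random element $O$ is the measure $A \mapsto \E\{W 1_A(O)\}$.

\begin{lem}
\label{lem:exchange}
Let $O_1,\ldots,O_N$ and $O_1',\ldots,O_N'$ be random triples. Suppose that, on deleting any one of the three coordinates, the two lists become equal up to order. Let $\nu_i$ be the weighted law of $O_i$, and $\eps_i$ the total mass of $(\nu_i-\lambda_0)^+$. Then there is a probability measure $\lambda$, with the same three two-dimensional marginals as $\lambda_0$, such that
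\[ \int \ell \,d\lambda \leq 1-\E W + \sum_{i=1}^N \eps_i + \frac1N \sum_{i=1}^N \E\{W \ell(O_i')\} \]
for every measurable $\ell$ with values in $[0,1]$.
\end{lem}

\begin{proof}[\indent Proof]
Let $w_i = d(\nu_i \wedge \lambda_0)/d\nu_i$ and $W' = W \min_i w_i(O_i)$. Then $\E(W-W') \leq \sum_i \eps_i$, and $\E(W' \delta_{O_i}) \leq \lambda_0$ for each $i$. Define
\[ \lambda = \Bigl\{ \lambda_0 - \frac1N \sum_i \E(W'\delta_{O_i}) \Bigr\} + \frac1N \sum_i \E(W'\delta_{O_i'}). \]
The term in braces is a non-negative measure of mass $1-\E W'$, which gives the bound. The two sums have the same two-dimensional marginals.
\end{proof}

The second lemma passes from a Gaussian experiment to the actual data. Let $G_n$ be the law of $(Y,\vartheta)$ when $\vartheta \sim \Pi$ and $Y \mid \vartheta \sim \nm(\vartheta, \{nI(\vartheta)\}^{-1})$.

\begin{lem}
\label{lem:lift}
Under Condition A, there are Markov kernels $T_n$ from $\RR^d$ to $\XX$ with the following property. If $(Y,\vartheta) \sim G_n$ and $X \sim T_n(\cdot \mid Y)$, then the total variation distance between the law of $(X,\vartheta)$ and $\mu$ tends to zero, and $\sqrt{n}|\est(X)-Y| \to 0$ in probability.
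\end{lem}

\begin{proof}[\indent Proof]
Take $(X,\vartheta) \sim \mu$ and $Y = \est(X) + \gamma \xi/\sqrt{n}$, with $\xi$ an independent standard normal vector. For fixed $\gamma>0$ and $\vartheta=\theta$, Scheff\'e's lemma shows that $\sqrt{n}(Y-\theta)$ converges in total variation to $\nm(0,I(\theta)^{-1}+\gamma^2\Id)$. So if $\gamma=\gamma_n \to 0$ slowly enough, the law of $(Y,\vartheta)$ is within $o(1)$ of $G_n$. Let $T_n$ be the conditional law of $X$ given $Y$.

The conditional law of $\vartheta$ given $(X,Y)$ is $\Pi_X$. By Condition A, it is within $o_P(1)$ of $H_Y = \nm(Y,\{nI(Y)\}^{-1})$, where $I = \Id$ outside $\Theta$. So the law of $(X,Y,\vartheta)$ is within $o(1)$ of $\prob_Y(dy)\, H_y(d\theta)\, T_n(dx \mid y)$. Integrating out $x$ shows that $\prob_Y(dy) H_y(d\theta)$ is within $o(1)$ of $G_n$. Hence the law of $(X,Y,\vartheta)$ is within $o(1)$ of $G_n(dy,d\theta)\, T_n(dx \mid y)$, and both claims follow.
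\end{proof}

\begin{proof}[\indent Proof of Theorem~\ref{thm:balance}]
We prove sufficiency in four steps. Fix $s \in (0,1/2)$.

\emph{Step 1: steps that close up.} Let $V,V'$ be independent uniform variables. Given these, draw $z_1^\circ,\ldots,z_L^\circ$ independently from the law of $Z$ given $u(Z)=V$, and $w_1^\circ,\ldots,w_L^\circ$ independently from the law of $Z$ given $u(Z)=V'$. Let $\bar z$ and $\bar w$ be the two sample means. By score balance and the law of large numbers, we can fix $L$ so that the event $H = \{|\bar z| \leq s^2, |\bar w| \leq s^2\}$ has probability at least $1-s$. With one independent standard normal vector $\xi$, put
\[ z_i = \sqrt{1-s^2}\,(z_i^\circ - \bar z) + s\sqrt{1-s}\;\xi, \qquad w_i = \sqrt{1-s^2}\,(w_i^\circ - \bar w) + s\sqrt{1-s}\;\xi. \]
Then $\sum_i z_i = \sum_i w_i$. For $|v| \leq s$, the density of $\nm(v,(1-s)\Id)$ is at most $\kappa = (1-s)^{-d/2}e^{s/2}$ times the standard normal density. Take the weight $W = 1_H/\kappa$. Conditioning on everything except $\xi$ shows that the weighted law of $(z_i,V')$ is at most the law of $(\sqrt{1-s^2}\,z_i^\circ + s\xi, V')$. Since $z_i^\circ$ is standard normal and independent of $V'$, we obtain
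\begin{equation}
\label{eq:dom}
\text{weighted law of $(z_i,V')$} \;\leq\; \nm(0,\Id) \otimes \unif(0,1).
\end{equation}
The same bound holds for $(w_i,V)$.

\emph{Step 2: the cycle.} Put $\beta = s/L$. Choose a measurable $\bar I(\theta)$, with finitely many positive definite values, such that
\[ \int \|\nm(0,\bar I^{-1}) - \nm(0,I^{-1})\| \,d\Pi \leq \beta \quad \text{and} \quad \Pi\{|I^{1/2}\bar I^{-1/2} - \Id| > \beta\} \leq \beta, \]
where $|\cdot|$ is the operator norm. Draw $\theta_1 \sim \Pi$ independently, set $J = \bar I(\theta_1)$, and define recursively
\[ y_i = \theta_i + (nJ)^{-1/2} z_i, \qquad \theta_{i+1} = y_i - (nJ)^{-1/2} w_i, \qquad i=1,\ldots,L. \]
Then $\theta_{L+1}=\theta_1$. Draw $X_i \sim T_n(\cdot \mid y_i)$, and form two lists of $N=2L$ triples:
\[ O: \ (X_i,\theta_i,V'), \ (X_i,\theta_{i+1},V); \qquad O': \ (X_i,\theta_i,V), \ (X_i,\theta_{i+1},V'). \]
In both lists, each $X_i$ and each $\theta_i$ appears once with $V$ and once with $V'$. So Lemma~\ref{lem:exchange} applies. We now let $n \to \infty$ with $s$, $L$ and $\bar I$ fixed. We treat the triples containing $(X_i,\theta_i)$; the others are handled identically, with $w_i$ in place of $z_i$.

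\emph{Step 3: the two error terms.} Given $J$ and the variables of Step 1, $\theta_i$ is a translate of $\theta_1$ by $O(n^{-1/2})$. Translation is continuous in $L^1(\RR^d)$. Applying this to $\pi 1(\bar I = J)$, for each value of $J$, shows that the law of $(\theta_i,J,z_i,V',W)$ is within $o(1)$ of the law of $(\theta_1,J,z_i,V',W)$. By \eqref{eq:dom} and the choice of $\bar I$, the weighted law of $(y_i,\theta_i,V')$ therefore exceeds $G_n \otimes \unif(0,1)$ by a mass of at most $\beta+o(1)$. Lemma~\ref{lem:lift} gives $\eps_i \leq \beta + o(1)$.

Lemma~\ref{lem:lift} and the continuity of $I$ also show that, outside an event of weighted probability $\beta+o(1)$,
\[ Z_n(X_i,\theta_i) = I(\theta_1)^{1/2} J^{-1/2} z_i + o(1). \]
On $H$ we have $|z_i-z_i^\circ| \leq s^2|z_i^\circ| + s^2 + s|\xi|$. Now $z_i^\circ$ is standard normal, $u(z_i^\circ)=V$, and $u$ is almost everywhere continuous. So for $\ell(x,\theta,v) = |v - u(Z_n(x,\theta))|$, with $\ell=1$ when $\theta \notin \Theta$, we get
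\[ \limsup_n \E\{W \ell(X_i,\theta_i,V)\} \leq \omega(s), \]
where $\omega(s) \to 0$ as $s \to 0$ and $\omega$ does not depend on $i$. Lemma~\ref{lem:exchange} thus gives laws $\lambda$ with
\begin{equation}
\label{eq:loss}
\limsup_n \int \ell \,d\lambda \leq 1 - (1-s)/\kappa + 2s + \omega(s).
\end{equation}

\emph{Step 4: removing the randomization.} Take $\alpha_k = k/K$. Because of its marginals, $\lambda$ gives a fractional partition $p_j(x,\theta) = \lambda(\alpha_j < v \leq \alpha_{j+1} \mid x,\theta)$. Use the costs $c_k = 1 - 2\cdot 1\{u(Z_n) > \alpha_k\}$. Up to a constant, \eqref{eq:cost} is then the expected number of levels $\alpha_k$ that separate the plausibility value from $u(Z_n)$. This number differs by at most one from $K$ times the distance between the two. So Theorem~\ref{thm:exist} gives a doubly calibrated $q$ with $\E|q-u(Z_n)| \leq \int \ell\,d\lambda + 2/K$. Since $K$ is arbitrary and the right side of \eqref{eq:loss} vanishes as $s \to 0$, the infimum of $\E|q-u(Z_n)|$ over doubly calibrated $q$ tends to zero. This proves sufficiency.

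For necessity, let $g$ be continuous on $[0,1]$ with integral zero. Double calibration gives $\E\{g(q_n)\vartheta\} = \E\{g(q_n)\est\} = 0$, and hence $\E\{g(q_n) \sqrt{n}(\est-\vartheta)\} = 0$. Under Condition B, $\sqrt{n}(\est-\vartheta)$ is uniformly integrable. So \eqref{eq:limit} lets us pass to the limit:
\[ \Bigl( \int I^{-1/2} \,d\Pi \Bigr) \,\E\{Z g(u(Z))\} = 0. \]
The matrix is positive definite, so the expectation vanishes. It also vanishes for constant $g$. Therefore $\E\{Z \mid u(Z)\}=0$.
\end{proof}

The one-sided shape $u=\Phi$ is not score-balanced. So, under Condition B, no small modification of posterior quantiles is doubly calibrated, even for the Jeffreys prior. The negative conclusions of Lindley and Fraser concern exactly such one-sided statements. Theorem~\ref{thm:balance} shows that they do not extend to the usual two-sided regions.

\subsection{Volume}

Closeness in the sense of \eqref{eq:limit} does not control volume, since a region could contain large, remote sets of tiny posterior probability. We now rule this out. Under Condition B, let $\pi_x$ be the posterior density. Take the cost $c = 1/\pi_x(\theta)$, which is $\mu$-integrable, and set $q=0$ wherever $f_\theta(x)=0$. Then \eqref{eq:cost} is the total expected volume $\sum_k \E \vol C_{\alpha_k}(X)$. Let $v(\alpha)$ be the prior mean of the volume of the ellipsoid $\{h: h^\top I(\theta) h \leq \chi^2_{d,1-\alpha}\}$.

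\begin{thm}
\label{thm:volume}
Assume Condition B and fix the levels $\alpha_1,\ldots,\alpha_{K-1}$. Let $q_n$ be doubly calibrated and minimize the total expected volume. Then, at each of these levels,
\[ n^{d/2}\, \E \vol C_\alpha(X) \to v(\alpha), \]
and the $1-\alpha$ HPD regions have the same limit. If the set of levels is refined slowly enough with $n$, this holds for every $\alpha \in (0,1)$.
\end{thm}

The proof needs a way to move mass off the remote pairs without changing any row or column total. Put $p=2d+1$ and $D = \sqrt{n}|\est(x)-\theta|$. Let $R(x) = \max\{1, (\int D^p \,d\Pi_x)^{1/p}\}$, so that $\sup_n \E R^p < \infty$. For $M>1$, the set of remote pairs is
\[ F = \{(x,\theta): D > M R(x)\}. \]

\begin{lem}
\label{lem:local}
Under Condition B there are constants $C_0$ and $M_0$ such that the following holds for all $n$ and $M \geq M_0$. For each measurable $\varphi$ with values in $[0,1]$, there is a function $\sigma$, vanishing on $F$ and bounded by $\eta = C_0M^{-d-1}$, such that $\varphi 1_{F^c} + \sigma$ and $\varphi$ have the same conditional mean given $X$, and the same conditional mean given $\vartheta$.
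\end{lem}

The lemma is proved in Appendix~\ref{S:details}.

\begin{proof}[\indent Proof of Theorem~\ref{thm:volume}]
Let $t_n(x) = \|\Pi_x - \nm(\est,\{nI(\est)\}^{-1})\|$, so that $\E t_n \to 0$. A set with posterior probability $1-\alpha$ has probability at least $1-\alpha-t_n$ under this normal law. Its volume is therefore at least that of the corresponding ellipsoid. By Fatou's lemma, any sequence of $1-\alpha$ credible regions satisfies
\begin{equation}
\label{eq:lower}
\liminf_n n^{d/2}\, \E \vol \geq v(\alpha).
\end{equation}

For the upper bound, take $\tilde q_n$ from Theorem~\ref{thm:balance} with $u=u_0$. Fix $M$ so large that $\tau = K\eta/\min_j \Delta_j \leq 1$, and set
\[ p_j = (1-\tau)\, 1(\alpha_j < \tilde q_n \leq \alpha_{j+1}) + \tau \Delta_j \;\geq\; K\eta. \]
For $j \geq 1$, use Lemma~\ref{lem:local} to replace $p_j$ by $p_j' = p_j 1_{F^c} + \sigma_j$, and put $p_0' = 1-\sum_{j \geq 1}p_j'$. All these functions are non-negative, so $p'$ is a fractional partition. For $k \geq 1$,
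\begin{equation}
\label{eq:upper}
\sum_{j \geq k} p_j' \leq 1_{F^c} \{ 1(\tilde q_n > \alpha_k) + 2\tau \}.
\end{equation}
The section of $F^c$ at $x$ has volume $O(M^dR(x)^d n^{-d/2})$. So the term $2\tau$ contributes $O(\tau M^d) = O(1/M)$ to $n^{d/2}$ times the expected volume.

Next, $\{\tilde q_n > \alpha_k\}$ is covered by $\{u_0(Z_n) > \alpha_k\}$ and a set $B_n$ with $\mu(B_n) \to 0$. By uniform continuity of $I$ and consistency of $\est$, the first set contributes at most $v(\alpha_k)+o(1)$. For the second, fix $T>0$. The density of $\nm(0,I(\est)^{-1})$ is at least some $c_T>0$ on the ball of radius $T$. Writing $B_n(x)$ for the section at $x$, it follows that
\[ n^{d/2} \vol\{\theta \in B_n(x): D \leq T\} \leq c_T^{-1} \{ \Pi_x(B_n(x)) + t_n(x) \}, \]
and the right side has mean tending to zero. The part of $F^c$ on which $D>T$ contributes $O(M^d\, \E\{R^d 1(MR > T)\})$. This tends to zero as $T \to \infty$, uniformly in $n$.

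So, by \eqref{eq:upper}, $n^{d/2}$ times the total cost of $p'$ is at most $\sum_k v(\alpha_k) + O(1/M) + o(1)$. By Theorem~\ref{thm:exist}, the same bound holds for $q_n$. Letting $M \to \infty$ and using \eqref{eq:lower} gives the limit at each level. HPD regions satisfy \eqref{eq:lower} and have minimal volume among credible regions, so they have the same limit. Finally, a diagonal argument gives dyadic grids, with mesh tending to zero, on which the convergence is uniform. Nesting of the regions and continuity of $v$ extend it to all $\alpha$.
\end{proof}

\begin{pex}
Let $X_1,\ldots,X_n$ be independent Poisson variables with mean in a compact interval of $(0,\infty)$, and append a uniform variable. Take any continuous positive prior density. Condition B holds, with $\est$ the clipped sample mean. So one nested family of regions has exact coverage and exact posterior probability for every $n$ and $\alpha$, and its expected length is asymptotically that of the likelihood intervals.
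\end{pex}

\section{Discussion}
\label{S:discuss}

Calibration across experiments and calibration within an experiment are compatible for any non-atomic proper prior, and in regular problems having both costs nothing to first order. This supplies the within-experiment guarantee that the original IM theory aimed for. It does not contradict the false confidence theorem of \citet{bmf2019}. The posterior agrees with the belief function on the plausibility regions, and for other assertions the IM reports only the bounds in Proposition~\ref{prop:im}(b).

There are three limitations. First, we do not claim that the regions are connected, and in general they cannot be. If $\theta$ is scalar and the data are uninformative, then every 95\% credible interval contains the prior median, which is covered with probability one. Conditions under which the regions of Theorem~\ref{thm:form} are convex would be useful. Second, while the two calibrations hold pointwise, the efficiency statements are averages over the prior. Third, exact agreement is obtained for the full parameter. For a scalar function of $\theta$, a valid region with exact posterior probability must have exact coverage for $\Pi$-almost every $\theta$, nuisance parameters included. That is the problem of similar regions, which has obstructions of its own.

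\appendix

\section{Details from Section~\ref{S:opt}}
\label{S:details}

Here we prove Lemma~\ref{lem:local}. Constants $C$ do not depend on $n$ or $M$. It is enough to show that, for all bounded measurable $h(\theta)$ and $g(x)$,
\begin{equation}
\label{eq:key}
\E\{1_F |h-g|\} \leq C M^{d-p} \Lambda, \quad \text{where} \quad \Lambda = \E\{1_{F^c}|h-g|\}.
\end{equation}
Indeed, the map $1_{F^c}(h-g) \mapsto \E\{1_F \varphi (h-g)\}$ is then a well-defined linear functional on a subspace of $L^1(\mu|_{F^c})$, with norm at most $CM^{-d-1}$. By the Hahn--Banach theorem it is represented by a function $\sigma$ on $F^c$ with that bound. Taking $g=0$, and then $h=0$, gives the lemma.

By Markov's inequality, every section of $F$ has $\Pi_x$-probability at most $M^{-p}$, and $\prob_\theta$-probability at most $CM^{-p}$. Choose $M_0$ to make both at most $1/8$. Put
\[ \rho(\theta) = \E_\theta\{1_{F^c}(X,\theta)\, |h(\theta)-g(X)|\}, \]
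so that $\Lambda = \int \rho\,d\Pi$. Suppose $\sqrt{n}|\theta-\theta'| \leq \delta$. The density $\min(f_\theta,f_{\theta'})$ gives mass at least $3/4 - 1/4 = 1/2$ to those $x$ for which neither $(x,\theta)$ nor $(x,\theta')$ is in $F$. Integrating $|h(\theta)-h(\theta')| \leq |h(\theta)-g(x)| + |h(\theta')-g(x)|$ over these $x$ gives
\begin{equation}
\label{eq:neighbor}
|h(\theta)-h(\theta')| \leq 2\rho(\theta) + 2\rho(\theta').
\end{equation}

Divide $\Theta$ into congruent rectangular cells $Q$, with sides of order $n^{-1/2}$, such that any two adjacent cells together have diameter at most $\delta/\sqrt{n}$. Let $h_Q$ and $\rho_Q$ denote Lebesgue averages over $Q$. Since $\pi$ is bounded below, $n^{-d/2}\sum_Q \rho_Q \leq C\Lambda$. Let $Q(x)$ be the cell containing $\est(x)$, and put $t_Q(\theta) = \sqrt{n}\operatorname{dist}(\theta,Q)$. Join the cell of $\theta$ to $Q(x)$ by a path of adjacent cells that is monotone in each coordinate. Every cell on it meets the box spanned by $\theta$ and $\est(x)$, and so has $t_Q(\theta) \leq D$. Averaging \eqref{eq:neighbor} and summing along the path gives
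\[ |h(\theta) - h_{Q(x)}| \leq \Psi(x,\theta) := 2\rho(\theta) + 4\sum_{Q:\, t_Q(\theta) \leq D} \rho_Q. \]
The moment bound in Condition B yields
\[ \E_\theta\{1(D > M)\Psi\} \leq CM^{-p}\rho(\theta) + C\sum_Q \rho_Q \max\{M,t_Q(\theta)\}^{-p}. \]
Moreover $\int \max\{M,t_Q(\theta)\}^{-p}\,\Pi(d\theta) \leq Cn^{-d/2}M^{d-p}$, since $\pi$ is bounded above. Hence $\E(1_F \Psi) \leq CM^{d-p}\Lambda$. The same calculation, with no indicator and with $1$ in place of $M$, gives $\E\Psi \leq C\Lambda$.

Finally, let $e(x) = |h_{Q(x)}-g(x)|$. This depends on $x$ only, so the bound on the posterior probability of $F$ gives
\[ \E(1_F e) \leq 2M^{-p}\, \E(1_{F^c} e) \leq 2M^{-p}(\Lambda + \E\Psi) \leq CM^{-p}\Lambda. \]
As $|h-g| \leq \Psi + e$, this proves \eqref{eq:key}. \qed

\end{document}
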